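# Connections for the one-body correlations of multicomponent one-dimensional gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fourth Taylor coefficient of the one-body correlation function of the Lieb-Liniger ground state is known to be connected to the local three-body correlation. We extend this connection to every regular Bethe state of δ-interacting bosons or fermions with any number of components. We also derive its fifth-order counterpart, which gives the $k^{-6}$ tail of the momentum distribution. For spin-1/2 fermions, we show that all Taylor coefficients through the thirteenth are state-independent linear combinations of minors of one matrix built from the Bethe equations, and we evaluate them through the seventh. In the balanced repulsive ground state, they become polynomials in the coupling, the rapidity moments and the first derivatives of these moments.

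## I. Introduction

The Bethe ansatz gives the conserved charges of one-dimensional gases with contact interactions directly [2,3], but not their correlations. For spinless bosons, the energy fixes the one-body correlation function through order $|x|^3$ [4]. Olshanii, Dunjko, Minguzzi and Lang [1] reached the fourth order in the ground state with the connection

$$24c_4-2\gamma^2g_3=e_4-\gamma e_4',\tag{1}$$

whose notation is recalled below. The local correlations $g_k$ of this gas are known [5,6], and Ristivojevic reduced $g_4$ to rapidity moments [7]. His recent review still lists the structure of the expansion beyond Eq. (1) as an open problem [8].

Less is known when the particles have internal states. Tan's relations reach order $|x|^3$ [9], and operator expansions describe subleading momentum tails in terms of further, unevaluated contacts [10]. There are also exact results for a single impurity [11], and infinite form-factor series for nested models [12].

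Here we extend Eq. (1) to arbitrary statistics and to the fifth order. For the spin-1/2 (Gaudin-Yang) Fermi gas we reach the thirteenth order, with Bethe data as the only input.

The derivation builds on several earlier ideas. Mean values of generalized currents are given by the inverse Gaudin matrix [13], and antisymmetrized products of currents factorize [14]. Comparing such products with all local operators by a character count goes back to Nakayashiki and Smirnov [15]. Minors of one function also govern the correlations of the XXZ chain [16]. Finally, we fix universal coefficients on few-body states, as is usual for operator expansions [9].

Section II sets the notation, and Sec. III states and derives the connections. Section IV rewrites them in terms of moments, Sec. V examines limiting cases, and Sec. VI concludes. Two technical steps are proved in the appendices.

## II. Hamiltonian and definitions

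We set $\hbar=2m=1$ and consider $N$ bosons ($\eta=1$) or fermions ($\eta=-1$) with $\kappa$ internal states on a ring of length $L$:

$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j).$$

The coupling $c$ is real and nonzero, $n=N/L$, and $\gamma=c/n$. The boundary condition is periodic, or twisted by a fixed unitary matrix acting on the internal state.

For $x_1<\dots<x_N$, a Bethe state coincides with a sum of plane waves $f_{\sigma_1\dots\sigma_N}(x_1,\dots,x_N)$, whose momenta are the permutations of the rapidities $k_1,\dots,k_N$. One amplitude determines the others. It is a joint eigenvector of Yang's commuting scattering operators, with eigenvalues $e^{-i\theta_j(k)}$ [3]. The Bethe equations and the Gaudin matrix are

$$Lk_j+\theta_j(k)\in2\pi\mathbb Z,\qquad G_{ij}=L\delta_{ij}+\partial\theta_i/\partial k_j .$$

We call the state *regular* if no difference of two rapidities equals $0$ or $\pm ic$, the eigenvector is locally analytic in $k$, and $G$ is invertible. The matrix $G$ is symmetric, being the Hessian of the Yang-Yang function after the auxiliary roots are eliminated.

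For integers $\mu,\nu\ge0$, define

$$\omega_{\mu\nu}=\sum_{i,j}k_i^\mu(G^{-1})_{ij}k_j^\nu,\qquad d_{\mu\nu}=\omega_{0,\mu+\nu}-\omega_{\mu\nu}.$$

Let $E_m=\sum_jk_j^m=Nn^me_m$. Since $\theta$ depends only on the ratios $(k_i-k_j)/c$, the rows of $G$ sum to $L$, and $c\,\partial_ck=k-LG^{-1}k$. Hence

$$\omega_{0m}=n^{m+1}e_m,\qquad d_{1,m-1}=n^{m+1}\gamma e_m'/m,\tag{2}$$

where the prime denotes $\partial_\gamma$ at fixed $N$, $L$ and quantum numbers.

For sets $I,I'$ of $r$ indices each, $\det\omega_{II'}$ is the corresponding minor, equal to 1 for $r=0$. Its *level* is $|I|+|I'|+2r$, where $|I|$ is the sum of the elements of $I$.

The correlations of interest are $n^3g_3=\langle:\!\hat n^3\!:\rangle$, with $\hat n$ the total density, and

$$\rho(x)=\sum_\sigma\langle\Psi_\sigma^\dagger(0)\Psi_\sigma(x)\rangle,\qquad R_l=\mathrm{Re}\,\rho^{(l)}(0^+)=l!\,n^{l+1}c_l .$$

On a periodic ring, the odd coefficients give the tails of the momentum distribution $\tilde\rho(k)=\int_0^Le^{-ikx}\rho(x)\,dx$:

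$$\tfrac12[\tilde\rho(k)+\tilde\rho(-k)]\sim\frac{2R_3}{k^4}-\frac{2R_5}{k^6}+\frac{2R_7}{k^8}-\cdots .$$

## III. Derivation of the connections

We derive two results, both exact at finite $N$ and $L$ in every regular state.

**Arbitrary statistics.** For all $\kappa$ and $\eta$,

$$R_4=\omega_{04}-4d_{13}+2c^2n^3g_3,\tag{3}$$

$$R_5=-c\,(2d_{13}+d_{22})+\tfrac{14}{3}c^3n^3g_3 .\tag{4}$$

By Eq. (2), Eq. (3) is the connection (1).

**Spin-1/2 fermions.** For each $l\le13$ there are numbers $C^{(l)}_{II'}$, independent of $N$, $L$, $c$ and the state, such that

$$\rho^{(l)}(0^+)=\sum_{\text{level}\,\le\, l+2}C^{(l)}_{II'}\;c^{\,l+1-r-|I|-|I'|}\det\omega_{II'} .\tag{5}$$

In this gas $g_3=0$, so Eqs. (3) and (4) already give $R_4$ and $R_5$. The next two coefficients are

$$R_6=-\omega_{06}+6d_{15}+5cZ,\tag{6}$$

$$R_7=c\,(2d_{15}+2d_{24}+d_{33})+7c^2Z,\tag{7}$$

where

$$Z=\det\omega_{01,03}+\det\omega_{01,12}-\det\omega_{02,02}=\omega_{00}(d_{22}-d_{13})-\omega_{01}d_{12}+\omega_{02}d_{11}.$$

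### A. Local operators

Products of differentiated fields at one point are ambiguous, because the wavefunction has cusps. We remove the ambiguity by ordering the particles.

Consider words in the letters $y^j\psi_\sigma$ and $\bar y^j\bar\psi_\sigma$, which stand for $(-i\partial)^j\Psi_\sigma$ and its adjoint. Barred letters commute with unbarred ones for bosons and anticommute with them for fermions. Adjacent unbarred letters obey, for every polynomial $h$,

$$h(y_1,y_2)\,\psi_\sigma\psi_\tau=\eta\Big[h(y_2,y_1)+ic\,\frac{h(y_1,y_2)-h(y_2,y_1)}{y_1-y_2}\Big]\psi_\tau\psi_\sigma ,\tag{8}$$

where $y_j$ acts on the $j$th letter. Barred letters obey the complex conjugate relation.

A product of words, placed at points in nondecreasing order, is evaluated on a pair of Bethe functions $(f,f')$ as follows.

- Move the barred letters to the left. The result is zero unless there are $N$ letters of each kind.
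- Replace the unbarred string by $y_1^{j_1}\cdots y_N^{j_N}f'_{\sigma_1\dots\sigma_N}$, with $y_j=-i\partial_j$ and with $x_j$ at the position of the $j$th letter.
- Replace the barred string by the complex conjugate of the analogous expression in $f$.

We call this evaluation $\mathrm{ev}$. It respects Eq. (8). Indeed, $h=1$ and $h=y_2$ give the continuity and cusp conditions. The remaining cases follow because symmetric polynomials in $y_1,y_2$ take equal values on the two plane waves that these conditions link.

Put $a=\sum_\sigma\bar\psi_\sigma\psi_\sigma$ and

$$U(s,s')=\sum_p\int_{s<x_1<\dots<x_p<s'}a(x_1)\cdots a(x_p),\qquad U=U(0,L).$$

With $f'=f$, expectation values are $\langle O\rangle=\mathrm{ev}[O(0)U]/\mathrm{ev}[U]$. In particular, $\langle a^3\rangle=n^3g_3$.

Let $A=\bigoplus_pA_p$, where $A_p$ consists of the $U(\kappa)$-invariant elements with $p$ letters of each kind. Give a letter with $j$ derivatives the level $j+1$, and add levels in a word. The term containing $c$ in Eq. (8) lowers the level by one. A commutator with an element of $A$ therefore has level at most the sum of the levels minus one.

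The right-hand side of Eq. (8) defines an action of the permutation group $S_p$ that commutes with symmetric polynomials [17]. At leading level it is the ordinary action. Averaging over $S_p$ and using Schur-Weyl duality then gives, level by level,

$$A_p\simeq\bigoplus_\lambda\bar M_\lambda\otimes M_\lambda .\tag{9}$$

Here $\lambda$ runs over the allowed spatial Young diagrams with $p$ boxes, and $M_\lambda$ is the multiplicity space of $\lambda$ in $\mathbb C[y_1,\dots,y_p]$. The space $M_\lambda$ is a free module over the symmetric polynomials. Its generators are counted by degree by $F_\lambda(q)=\sum q^{\mathrm{maj}}$, summed over standard tableaux of shape $\lambda$ [18]. Thus $A_p$ is free over the polynomials that are symmetric separately in $y$ and in $\bar y$.

We use three operations on words. The derivation $\tau_m$ multiplies a word by $\sum_jy_j^m$, and the derivation $\delta_m$ multiplies it by $\sum_jy_j^m-\sum_j\bar y_j^m$. The linear map $T$ reverses a word and exchanges barred and unbarred letters. It preserves the relations.

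### B. Conserved currents

Appendix A constructs elements $b_m=Tb_m\in A$, of level at most $m+1$ and with $b_0=0$, $b_1=a$, such that

$$i\delta_mb_{m'}=\nabla_{m'}b_m,\qquad \nabla_m=i\delta_m+[b_m,\,\cdot\,].\tag{10}$$

This is a zero-curvature condition, so the derivations $\nabla_m$ commute. They also anticommute with $T$.

Differentiating the integrand and the integration limits gives

$$\frac{d}{dx}\big[U(s,x)X(x)U(x,s')\big]=U(s,x)\,(\nabla_1X)(x)\,U(x,s').\tag{11}$$

Sorting the particles by whether they lie between $0$ and $x$ gives

$$\rho(x)=\sum_\sigma\mathrm{ev}\big[\bar\psi_\sigma(0)U(0,x)\psi_\sigma(x)U(x,L)\big]/\mathrm{ev}[U].$$

Consequently,

$$\rho^{(l)}(0^+)=\langle O_l\rangle,\qquad O_l=\sum_\sigma\bar\psi_\sigma\nabla_1^l\psi_\sigma .$$

The level of $O_l$ is at most $l+2$. Integration by parts shows that $O_l-TO_l\in\nabla_1A$.

Define $D_\mu=\nabla_{\mu+1}/(\mu+1)$ and the currents $J_{\mu\nu}=\tau_\nu b_{\mu+1}/(\mu+1)$. Equation (10) and its image under $\tau_\nu$ give, respectively,

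$$TJ_{\mu\nu}=J_{\mu\nu}+iD_\mu b_\nu,\qquad D_{\mu'}J_{\mu\nu}=D_\mu J_{\mu'\nu}.\tag{12}$$

For $I=\{\mu_1<\dots<\mu_r\}$ and $I'=\{\nu_1<\dots<\nu_r\}$, put

$$W_{II'}=\sum_{\pi\in S_r}\mathrm{sgn}(\pi)\,J_{\mu_{\pi(1)}\nu_1}\cdots J_{\mu_{\pi(r)}\nu_r}.$$

Its level is at most that of $\det\omega_{II'}$. We claim that

$$\langle\nabla_mX\rangle=0\quad(X\in A),\qquad\langle W_{II'}\rangle=\langle TW_{II'}\rangle=\det\omega_{II'}.\tag{13}$$

To prove this, let $f_t$ be the Bethe function solving $Lk_j+tk_j^\nu+\theta_j\in2\pi\mathbb Z$, with $f_0=f$. It exists for small $t$ by regularity, and $\partial_tE_m=-m\,\omega_{m-1,\nu}$ at $t=0$. On the pair $(f,f_t)$, an element of $A$ placed at $L$ can be moved to $0$ at the cost of applying $e^{-it\tau_\nu}$ to it.

Equation (10) with $m'=1$, combined with Eq. (11), gives $i\delta_mU=Ub_m(L)-b_m(0)U$. Applying $i\delta_m$ to $X(0)U$ therefore yields

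$$i[E_m(t)-\bar E_m(0)]\,\mathrm{ev}[XU]=\mathrm{ev}[(\nabla_mX)U]+\mathrm{ev}\big[(e^{-it\tau_\nu}b_m-b_m)XU\big].$$

At $t=0$, the choice $X=1$ shows that $E_m$ is real, and then $\langle\nabla_mX\rangle=0$ for all $X$. The terms of first order in $t$ show that

$$\sum_\mu D_\mu X_\mu=0\quad\Longrightarrow\quad\sum_\mu\langle J_{\mu\nu}X_\mu\rangle=\sum_\mu\omega_{\mu\nu}\langle X_\mu\rangle .$$

By Eq. (12) and the Leibniz rule, the cofactors $X_\mu$ of $J_{\mu\nu_1}$ in $W_{II'}$ satisfy the hypothesis. Induction on $r$ gives $\langle W_{II'}\rangle=\det\omega_{II'}$.

Finally, $TW_{II'}$ is a product of the same kind, with rows and columns reversed and with $TJ$ in place of $J$. By Eq. (12), the additional terms combine into expressions $D_\mu(\cdots)$, whose mean values vanish. This proves Eq. (13).

### C. Counting operators and minors

Let $\mathcal Q_\ell$ be the space of $T$-even elements of $A$ of level at most $\ell$, modulo $\sum_m\nabla_mA$. We bound its dimension from above.

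Order the terms of an element by decreasing level, and then by increasing $p$. The leading term of $\nabla_mX$ comes from $i\delta_mX$, because $[b_m,X]$ contains more letters and has level at most $m$ above that of $X$. Subtracting $T$-even combinations of such expressions lets us identify symmetric polynomials in $\bar y$ with those in $y$, one leading term at a time. The process terminates, since $2p\le\ell$.

The map $T$ exchanges the two factors in Eq. (9). Hence $\mathcal Q_\ell$ is spanned by lifts of the symmetric squares of the free modules $M_\lambda$. With $(q)_p=\prod_{j=1}^p(1-q^j)$, this spanning set is counted by level by

$$\mathcal N(q)=\sum_p\frac{q^{2p}}{(q)_p}\sum_\lambda\frac{F_\lambda(q)^2+F_\lambda(q^2)}{2}.$$

For spin-1/2 fermions, $\lambda$ has at most two columns. The polynomials $F_\lambda$ are:

- $1$ for $p=1$;
- $1$ and $q$ for $p=2$;
- $q+q^2$ and $q^3$ for $p=3$;
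- $q^2+q^4$, $q^3+q^4+q^5$ and $q^6$ for $p=4$.

Terms with $p\ge5$ start at level 18, so

$$\mathcal N=1+\frac{q^2}{(q)_1}+\frac{q^4+q^6}{(q)_2}+\frac{q^8+q^9+q^{10}+q^{12}}{(q)_3}+\frac{q^{12}+2q^{14}+q^{15}+3q^{16}}{(q)_4}+O(q^{17}).$$

For the lower bound, Appendix B shows that no nonzero polynomial in the entries $\omega_{\mu\nu}$, $\mu\le\nu$, vanishes on all regular states of this gas. The $r\times r$ minors of a generic symmetric matrix span the Schur module with two columns of length $r$ [19]. By the hook formula, the linearly independent minors are counted by level by

$$\mathcal M(q)=\sum_{r\ge0}\frac{q^{r(r+1)}(1-q)}{(q)_r(q)_{r+1}} .$$

The two series have the following coefficients.

| level | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mathcal N$ | 1 | 0 | 1 | 1 | 2 | 2 | 4 | 4 | 7 | 8 | 12 | 14 | 21 | 24 | 34 | 41 | 56 |
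| $\mathcal M$ | 1 | 0 | 1 | 1 | 2 | 2 | 4 | 4 | 7 | 8 | 12 | 14 | 21 | 24 | 34 | 41 | 55 |

By Eq. (13), each independent minor supplies an independent element $W_{II'}+TW_{II'}$ of $\mathcal Q_\ell$. The bounds coincide for $\ell\le15$, so these elements span $\mathcal Q_\ell$. In particular, they span the class of $O_l+TO_l$ for $l\le13$.

It remains to find the dependence on $c$. For real $s\ne0$, multiply each word of $A_p$ with $j$ derivatives by $s^{p+j}$. This maps the algebra with coupling $c$ onto that with coupling $c/s$. It multiplies $O_l$ by $s^{l+1}$ and $W_{II'}$ by $s^{r+|I|+|I'|}$. This fixes the powers of $c$, for both signs of the coupling, and proves Eq. (5).

### D. Evaluation of the coefficients

Spatial reflection conjugates $\rho$ and multiplies $\omega_{\mu\nu}$ by $(-1)^{\mu+\nu}$. Thus $R_l$ contains only minors of even level.

*At most two particles.* For one particle, or two in the spatially antisymmetric channel, $d_{\mu\nu}=0$ and $L\rho=\sum_je^{ik_jx}$.

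In the symmetric channel, write $k_{1,2}=u\pm v$. The wavefunction is $e^{iu(x_1+x_2)}\cos[v(|x_1-x_2|-L/2)]$, with $\tan(vL/2)=c/2v$ and $uL\in2\pi\mathbb Z$. Put $K=2c/(4v^2+c^2)$ and $\alpha=K/[L(L+2K)]$. Inverting $G$ and integrating the wavefunction give

$$d_{\mu\nu}=\alpha\,(k_1^\mu-k_2^\mu)(k_1^\nu-k_2^\nu),$$

$$\rho(x)=\frac1L\sum_je^{ik_jx}+4\alpha e^{iux}\Big[vx\sin vx+\frac{c}{2v}(\sin vx-vx\cos vx)\Big].$$

In units of $4\alpha v^2$, the last term contributes to $R_4,\dots,R_7$ the amounts

$$-4(3u^2+v^2),\quad-2c(5u^2+v^2),\quad6(5u^4+10u^2v^2+v^4),\quad c(35u^4+42u^2v^2+3v^4).$$

These are exactly the terms linear in $d$ in Eqs. (3), (4), (6) and (7).

For two particles, a $2\times2$ minor equals $V_IV_{I'}/\det G$, with $V_{\mu\nu}=k_1^\mu k_2^\nu-k_1^\nu k_2^\mu$. There are five such minors up to level 8. Their only linear relation is $V_{01}V_{03}+V_{01}V_{12}=V_{02}^2$, that is, $Z=0$.

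The allowed rapidities become dense as $L\to\infty$. Considering in turn $N=0$, $N=1$, the antisymmetric channel and the symmetric channel, we find that a combination of minors of level at most 8 vanishes for all $N\le2$ only if it is a multiple of $Z$. Equations (6) and (7) therefore hold up to the coefficients of $Z$.

*Arbitrary statistics.* We may take $\kappa\ge3$, since smaller $\kappa$ is obtained by leaving components empty. Up to level 7, the only new diagram in $\mathcal N$ is the row of three boxes. It adds the two elements $a^3$ and $(1+T)\tau_1a^3$.

Their mean values vanish for $N\le2$, where the minors of level at most 7 are independent. For $N=3$ they are $n^3g_3$ and $2E_1n^3g_3$, which are independent of each other. These two elements and the minors thus span $\mathcal Q_7$. The second element is odd under reflection, so Eqs. (3) and (4) hold up to the coefficients of $g_3$.

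By the scaling argument above, the remaining coefficients can be computed at any one value of $c$.

*Three bound particles.* Take $c=-1$, $L\to\infty$ and the trimer $\exp(-\frac12\sum_{i<j}|x_i-x_j|)$, whose rapidities are $i,0,-i$ [20]. Direct integration gives

$$L\rho(x)=(4x+2)e^{-x}+e^{-2x},\qquad Ln^3g_3=4,$$

so that $LR_4=2$ and $LR_5=-14$.

The entries of $G$ linking neighbouring rapidities diverge, so $L\omega_{\mu\nu}\to E_\mu E_\nu/3$. Hence $L(\omega_{04},d_{13},d_{22})=(2,2,\frac23)$. The coefficients of $g_3$ must be $2$ and $\frac{14}{3}$, which proves Eqs. (3) and (4).

*An atom and a dimer.* Take $c=-2$, two antiperiodic up spins and one periodic down spin, at zero total momentum and zero spin root. We drop terms exponentially small in $L$.

The rapidities are $i,0,-i$. In coordinates $z$ measured from the down spin, the wavefunction is the Slater determinant of $e^{-|z|}$ and $\mathrm{sgn}(z)(1-e^{-|z|})$ [20]. The squared norms of these orbitals are $1$ and $L-3\equiv1/\epsilon$. The overlaps of the normalized orbitals with their translates by $x$ are

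$$S_{11}=(1+x)e^{-x},\qquad S_{12}=-S_{21}=\sqrt\epsilon\,[2-(2+x)e^{-x}],$$

$$S_{22}=1-\epsilon\,[2x-3+(3+x)e^{-x}].$$

The up spins contribute $\mathrm{tr}\,S$ to $L\rho$, and the down spin contributes $\det S$. Thus

$$L\rho=1+2(1+x)e^{-x}+\epsilon\,[7-2x-(8+4x+2x^2)e^{-x}+e^{-2x}],$$

which gives $LR_6=-10+20\epsilon$ and $LR_7=12-64\epsilon$.

The Gaudin form, Eq. (B2), reduces to $2L\zeta^2+L\xi^2-2(\xi-\zeta)^2$, with $\zeta$ for the dimer and $\xi$ for the atom. Its inverse gives $L\omega_{\mu\nu}=(1+\epsilon)E_\mu E_\nu/2$ for $\mu,\nu\ge1$. It follows that

$$L\omega_{06}=Ld_{15}=Ld_{33}=-2,\qquad Ld_{24}=2\epsilon,\qquad LZ=-2\epsilon .$$

The coefficients of $Z$ must be $5$ and $7$, which proves Eqs. (6) and (7).

## IV. Connections in terms of the rapidity moments

We now turn to the balanced ground state of the repulsive spin-1/2 gas. We take the thermodynamic limit in the usual way, replacing sums over roots by integrals. Eliminating the spin roots gives

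$$\omega_{\mu\nu}=\int_{-Q}^Q\frac{dk}{2\pi}k^\mu h_\nu(k),\qquad h_\nu(k)=k^\nu+\int_{-Q}^Q\!dk'\,\mathcal K(k-k')h_\nu(k'),$$

where $Q$ is the Fermi rapidity and $\mathcal K(k)=\int\frac{ds}{2\pi}\,e^{iks}/(1+e^{c|s|})$.

Entries with odd $\mu+\nu$ vanish. For odd $\mu+\nu$, an even difference kernel also implies [7]

$$\mu\,\omega_{\mu-1,\nu}+\nu\,\omega_{\mu,\nu-1}=h_\mu(Q)h_\nu(Q)/\pi .$$

Eliminating the boundary values, we obtain, for even $\mu$ and odd $\nu$,

$$\mu\,\omega_{\mu-1,\nu}+\nu\,\omega_{\mu,\nu-1}=\frac{\nu}{n}\,\omega_{0,\nu-1}\,(\omega_{0\mu}+\mu\,\omega_{1,\mu-1}).$$

Together with Eq. (2), this recursion determines every entry of $\omega$. By Eq. (5), each $c_l$ with $l\le13$ is therefore a polynomial in $\gamma$, the moments $e_{2j}$ and their first derivatives. In the terminology of Ref. [1], these are connections of type $(l,0)$. The first four beyond Tan's relations are

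$$24\,c_4=e_4-\gamma e_4',$$

$$360\,c_5=-\gamma\,(5e_4+\gamma e_4'-9e_2^2+3\gamma e_2e_2'),\tag{14}$$

$$720\,c_6=\gamma e_6'-e_6+5\gamma z,$$

$$5040\,c_7=\frac{\gamma}{4}\,(14e_6+\gamma e_6'-30e_2e_4+5\gamma e_2'e_4+3\gamma e_2e_4')+7\gamma^2z,$$

with

$$z=Z/n^6=\tfrac53e_4-\tfrac5{12}\gamma e_4'-3e_2^2+\tfrac32\gamma e_2e_2' .$$

The same recursion applies to the Lieb-Liniger ground state, for which Eq. (4) adds $14\gamma^3g_3$ to the right-hand side of Eq. (14).

## V. Illustrations

The following limits were not used to fix any coefficient, so they test the results.

*Weakly interacting fermions.* To first order, $e_2=\pi^2/12+\gamma/2$ and $e_4=\pi^4/80+\pi^2\gamma/6$. Equation (14) gives $c_5\simeq-\pi^2\gamma^2/960$, and hence a subleading tail $\pi^2c^2n^4/(4k^6)$.

Second-order perturbation theory gives $\tilde\rho(k)=\frac12c^2n^2\,\overline{(k-k_1)^{-2}(k-k_2)^{-2}}$ at large $k$, averaged over the two Fermi seas. Its expansion has the same $k^{-6}$ term.

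*Strongly interacting fermions.* Here

$$e_m=\frac{\pi^m}{m+1}\Big(\frac{\gamma}{\gamma+2\ln2}\Big)^m+O(\gamma^{-3})$$

for even $m$. It follows that $z=O(\gamma^{-3})$ and

$$c_5\to-\frac{11\pi^4}{1350}\ln2,\qquad c_7\to\frac{61\pi^6}{264600}\ln2 .$$

These are the Tonks-Girardeau values [21] multiplied by $\ln2$, the singlet probability on a bond of the antiferromagnetic Heisenberg chain.

*Weakly interacting spinless bosons.* With $e_2\simeq\gamma$, $e_4\simeq2\gamma^2$ and $g_3\simeq1$, Eq. (4) gives $R_5\simeq2c^3n^3$. The resulting tail $c^2n^2/k^4-4c^3n^3/k^6$ is that of Bogoliubov theory. This agreement depends on the coefficient $14/3$.

## VI. Conclusions and outlook

The connection (1) holds for any number of components, either statistics and all regular Bethe states, and Eq. (4) continues it to the fifth order. For spin-1/2 fermions, the matrix $\omega$ determines the one-body correlation function through order $|x|^{13}$, and thus the momentum tails through $k^{-14}$. The argument covers every spin-rotation-invariant, $T$-even local operator up to level 15. This includes the Taylor coefficients $\langle a\nabla_1^la\rangle$ of the pair correlation function for $l\le11$.

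Two questions remain. First, the numbers $C^{(l)}_{II'}$ for $8\le l\le13$ follow by finite linear algebra from Sec. III C, but we have not evaluated them. Second, our upper bound exceeds the number of minors by one at level 16. Extending Eq. (5) to all orders would require further relations among local operators, which we have not established.

## Appendix A: Construction of the currents

The part of $\nabla_1X$ with the fewest letters is $i\delta_1$ applied to the corresponding part of $X$. Since $A_p$ is free, $\nabla_1$ is injective on elements without a constant term.

We solve $\nabla_1b_m=i\delta_ma$ with $b_m=\sum_pb_m^{(p)}$ and $b_m^{(p)}\in A_p$, starting from

$$b_m^{(1)}=\frac{y^m-\bar y^m}{y-\bar y}\,a .$$

Equation (8) gives $(y_2-y_1)a^2=-ic\,a^2$ and $(\bar y_2-\bar y_1)a^2=ic\,a^2$. Hence $[a,b_2^{(1)}]=0$ and $b_2=b_2^{(1)}$. It follows that $\nabla_1$ and $\nabla_2$ commute. Applying $\delta_m$ to the equation for $b_2$ also gives $\nabla_2\delta_ma=\nabla_1\delta_mb_2$.

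Suppose that $b=b_m^{(1)}+\dots+b_m^{(p-1)}$ has been constructed, with level at most $m+1$ and remainder

$$Y=i\delta_ma-\nabla_1b=-[a,b_m^{(p-1)}]\in A_p .$$

Then $\nabla_2Y=\nabla_1Y'$, where $Y'=i\delta_mb_2-\nabla_2b$. Comparing the parts with fewest letters shows that $Y'$ has no component below $A_p$, and that $\delta_2Y=\delta_1Y'^{(p)}$.

For $p\ge2$, the polynomials $\delta_1$ and $\delta_2$ are coprime. Freeness therefore implies $Y=i\delta_1b_m^{(p)}$ for some $b_m^{(p)}\in A_p$. The level of $Y$ is at most $m+2$, so that of $b_m^{(p)}$ is at most $m+1$. The construction stops when $2p>m+1$. Uniqueness gives $Tb_m=b_m$.

The curvature $F_{mm'}=i\delta_mb_{m'}-\nabla_{m'}b_m$ now vanishes when either index is 1. The Bianchi identity gives $\nabla_1F_{mm'}=0$, and injectivity gives Eq. (10).

## Appendix B: Algebraic independence of the entries of ω

The spin roots $\Lambda_a$ of the Gaudin-Yang gas obey [3]

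$$\prod_j\frac{\Lambda_a-k_j+ic/2}{\Lambda_a-k_j-ic/2}=\prod_{b\ne a}\frac{\Lambda_a-\Lambda_b+ic}{\Lambda_a-\Lambda_b-ic}.\tag{B1}$$

The matrix $G$ is obtained by eliminating $\zeta$ from the quadratic form

$$L\sum_j\xi_j^2+\sum_{j,a}\frac{c\,(\xi_j-\zeta_a)^2}{(k_j-\Lambda_a)^2+c^2/4}-\sum_{a<b}K_{ab}(\zeta_a-\zeta_b)^2,\tag{B2}$$

where $K_{ab}=2c/[(\Lambda_a-\Lambda_b)^2+c^2]$. Suppose that a nonzero polynomial $P(\omega)$ vanishes on all regular states at some fixed $c$.

*Continuation to complex rapidities.* Take any complex solution of Eq. (B1) with distinct spin roots, no vanishing factor and an invertible Jacobian in $\Lambda$. It defines an algebraic function $\Lambda(k)$, which can be continued to an open set of real $k$ where the same conditions hold.

There the Bethe vector is nonzero, because its norm is proportional to the Jacobian [22]. The phases $\theta_j$ are real, because the scattering operators are unitary. For large $L$, regular states therefore exist within $O(1/L)$ of every point of this set.

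Expand $P(\omega)$ in $1/L$. Its first nonzero coefficient would have to vanish on the whole set. Thus $P(\omega)=0$ identically in $k$ and $L$, including at the complex starting point.

*Dimers.* Choose generic $\Lambda_a$ and put

$$k_{2a-1}=\Lambda_a+ic/2+\varepsilon,\qquad k_{2a}=\Lambda_a-ic/2+\varepsilon_a .$$

By the implicit function theorem, Eq. (B1) has a solution $\varepsilon_a=-\varepsilon+O(\varepsilon^2)$. In Eq. (B2), the coefficients linking $\xi_{2a-1}$ and $\xi_{2a}$ to $\zeta_a$ both behave as $1/(i\varepsilon)$. The Jacobian is therefore invertible for small $\varepsilon$, and the limit $\varepsilon\to0$ imposes $\xi_{2a-1}=\xi_{2a}=\zeta_a$.

The form becomes

$$2L\sum_a\zeta_a^2+\sum_{a<b}K_{ab}(\zeta_a-\zeta_b)^2 .$$

The matrix $\omega$ is its inverse contracted with $u_\mu(\Lambda_a)=(\Lambda_a+ic/2)^\mu+(\Lambda_a-ic/2)^\mu$.

*Strings of dimers.* Next let the $\Lambda_a$ approach strings $\lambda_\beta+ijc$, with $j=1,\dots,m_\beta$ and generic $\lambda_\beta$. The diverging $K_{ab}$ force $\zeta$ to be constant on each string. Letting $L\to\infty$ then gives

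$$2L\omega\to\sum_\beta\frac{\mathbf v_\beta\mathbf v_\beta^{\mathsf T}}{m_\beta},\qquad \mathbf v_\beta=\mathbf s(\lambda_\beta+im_\beta c)-\mathbf s(\lambda_\beta).$$

Here $s_\mu$ is a polynomial of degree $\mu+1$ with $s_\mu(\lambda)-s_\mu(\lambda-ic)=u_\mu(\lambda)$.

The lowest-degree homogeneous part $P_0$ of $P$ vanishes on all these sums, and by continuity it does so for all $\lambda_\beta$. Each string can be repeated any number of times, so $P_0$ vanishes on the linear span of the matrices $\mathbf v\mathbf v^{\mathsf T}$.

This span contains every symmetric matrix of the finite size involved in $P$. Indeed, suppose that a symmetric bilinear form $B$ satisfies $B(\mathbf v,\mathbf v)=0$ for all strings. Being polynomial, this identity extends to $\mathbf v=\mathbf s(\lambda')-\mathbf s(\lambda)$ for all $\lambda,\lambda'$. Applying $\partial_\lambda\partial_{\lambda'}$ gives $B(\mathbf s'(\lambda'),\mathbf s'(\lambda))=0$. Since $s'_\mu$ has degree $\mu$, we get $B=0$.

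Hence $P_0=0$, a contradiction.
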